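\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\pr{\mathrm{pr}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\deri{\mathrm{d}}
\def\cL{\mathcal{L}}

\begin{document}
\title{The Exact Size of Tests for the Number of Principal Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of principal components is classically chosen by testing whether the smallest eigenvalues of a covariance matrix are equal. The null distribution of these tests depends on the remaining eigenvalues, and their calibration has rested on approximations since Bartlett's work in 1950. This work determines their exact size for Normal data with unknown noise variance, in every dimension and at every sample size. With $n$ observations, $p$ variables and $r$ components, we prove that the trailing sample eigenvalues, divided by their sum, are stochastically less dispersed than those of an $(n-r)\times(p-r)$ matrix of pure noise. The bound holds however weak the components are, and it is attained in the limit of strong components. Critical values taken from this noise matrix therefore give exact size for the likelihood ratio test, John's test, the largest-root test and every other test based on a Schur-convex statistic. The proof adapts a dispersion comparison from the theory of rerandomized experiments. It also shows that all of these tests are unbiased as tests of sphericity.
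\end{abstract}

\section{Introduction}

We consider principal component analysis of a Normal sample, where the aim is to decide how many components stand above the noise. The classical approach tests the hypothesis that all but the $r$ largest population eigenvalues are equal, for $r=0,1,\dots$ in turn (Bartlett, 1950; Lawley, 1956; Anderson, 1963). The same hypothesis underlies the detection of signals by sensor arrays (Wax and Kailath, 1985). When $r=0$, scale invariance removes the only nuisance parameter and exact tests are available. When $r\ge1$, the null distribution depends on the $r$ leading eigenvalues, which are unknown and may be arbitrarily close to the noise level.

Many works have approximated this distribution. They include expansions for well-separated eigenvalues (Lawley, 1956; James, 1969; Muirhead, 1982, Chapter 9), limits for infinitely separated eigenvalues (Takemura and Sheena, 2005), high-dimensional approximations (Schott, 2006; Kritchman and Nadler, 2008), bootstrap calibrations (Nordhausen et al., 2022), and large-sample limits with weak components (Bernard and Verdebout, 2024). In the related model for two-way tables, Forkman and Piepho (2014) calibrate by simulating a noise matrix with $r$ fewer rows and columns. Finite-sample guarantees are much scarcer. If the noise variance is known, eigenvalue interlacing gives a conservative test (Johnstone, 2001, Proposition 1.2). Interlacing does not help when the variance is unknown, because the statistics are then ratios, and it bounds the numerator and denominator in the same direction. To our knowledge, the least favorable null distribution of the classical tests, and hence their size, has remained undetermined for $r\ge 1$.

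This work resolves that problem. Infinitely strong components are least favorable, simultaneously for all statistics that increase with the dispersion of the trailing eigenvalues in the sense of majorization. No condition is placed on the eigenvalue gaps, and the dimension may exceed the sample size.

Our starting point is an idea of Branson et al.\ (2022). To compare tests under rerandomization and complete randomization, they showed that the log-ratio of a constrained density to its unconstrained counterpart is concave, deduced that the constrained distribution is less dispersed, and carried that ordering over to rejection probabilities. We follow the same plan, with the constraint that the trailing sample eigenvalues lie below the leading ones. Two new steps are needed. First, the density ratio involves an integral over the orthogonal group that works against concavity; we control it by bounding the dispersion of a Normal vector constrained to an ellipsoid. Second, their one-dimensional crossing argument is unavailable for a vector of eigenvalues, and we replace it with a correlation inequality. All proofs are in the supplementary material.

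\section{Notation for Spiked Covariance Models}\label{s:notation}

Let $X$ be an $n\times p$ matrix with independent $\mathcal N(0,\Sigma)$ rows, where $\Sigma$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_p>0$. A sample of size $n+1$ with unknown mean reduces to this case after centering. The hypothesis of at most $r$ components is
\[
H_r:\ \lambda_{r+1}=\dots=\lambda_p ,
\]
with the common value unspecified. Let $d=\min(n,p)$ and $k=d-r$, and assume that $k\ge2$. Write $\ell_1>\dots>\ell_d$ for the nonzero eigenvalues of $X^\T X$, and define
\[
a=(\ell_1,\dots,\ell_r),\qquad y=(\ell_{r+1},\dots,\ell_d),\qquad T=\sum_{j=1}^k y_j,\qquad U=y/T .
\]
Thus $U$ lies in the simplex $\mathcal S=\{u\in[0,1]^k:\sum_ju_j=1\}$.

Our reference is the vector $U^\circ$ of squared singular values, divided by their sum, of an $(n-r)\times(p-r)$ matrix of independent $\mathcal N(0,1)$ entries. For $c>0$ and $\beta\ge1$, let $\pi_{c,\beta}$ be the distribution on $\mathcal S$ with density proportional to
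\begin{equation}\label{eq:rho}
\rho(u)=\prod_{j=1}^k u_j^{c-1}\prod_{i<j}|u_i-u_j|^{\beta}.
\end{equation}
Up to the order of its coordinates, $U^\circ$ has distribution $\pi_{c,1}$ with $c=(|n-p|+1)/2$.

A symmetric function of $u$ is Schur-convex if it is nondecreasing in the partial sums $u_1+\dots+u_s$, $s<k$, when the coordinates are in decreasing order and their total is fixed. It is Schur-concave if its negative is Schur-convex. A smooth symmetric $f$ is Schur-convex if and only if
\begin{equation}\label{eq:ostrowski}
(u_i-u_j)(\partial_if-\partial_jf)\ge0\quad\text{for all }i,j;
\end{equation}
see Marshall et al.\ (2011, Chapter 3). All functions below are Borel measurable. The standard statistics for $H_r$ are increasing transformations of the Schur-convex functions
\begin{equation}\label{eq:stats}
-\sum_{j=1}^k\log U_j,\qquad \sum_{j=1}^kU_j^2,\qquad \max_jU_j,\qquad \frac{\max_jU_j}{\min_jU_j}.
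\end{equation}
These are the likelihood ratio statistic when $n\ge p$, the statistic of John (1971) and Schott (2006), the largest-root statistic of Johnson and Graybill (1972), and the condition number.

\section{Size of Tests for the Number of Components}\label{s:size}

\subsection{The Least Favorable Distribution}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $f$ be a bounded Schur-convex function on $\mathcal S$. For every $\Sigma$ satisfying $H_r$,
\begin{equation}\label{eq:main}
E_\Sigma\{f(U)\mid a,T\}\le E\{f(U^\circ)\}\quad\text{almost surely}.
\end{equation}
Moreover, $\sup_{\Sigma\in H_r}E_\Sigma\{f(U)\}=E\{f(U^\circ)\}$. The supremum is approached along $\Sigma=\diag(\lambda I_r,I_{p-r})$ as $\lambda\to\infty$.
\end{theorem}

Theorem \ref{thm:main} applies to indicator functions, so it orders tail probabilities at every threshold, and not only moments. It also holds conditionally on the leading eigenvalues and on the usual estimate of the noise variance. Selecting data sets on the basis of those quantities therefore cannot invalidate the bound.

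\begin{remark}
The theorem also holds for circular complex Normal data, with $U^\circ$ computed from a complex Normal matrix; see Appendix \ref{s:complex}.
\end{remark}

\subsection{Critical Values and Sequential Selection}

The next theorem gives the size of the tests, and bounds the probability that they select too many components.

\begin{theorem}\label{thm:size}
Let $G$ be any Schur-convex statistic. For every threshold $t$,
\begin{equation}\label{eq:size}
\sup_{\Sigma\in H_r}\pr_\Sigma\{G(U)>t\}=\pr\{G(U^\circ)>t\}.
\end{equation}
In particular, for each statistic in \eqref{eq:stats}, the test that rejects above the $(1-\alpha)$-quantile of $G(U^\circ)$ has size exactly $\alpha$. Suppose that $H_0,\dots,H_{d-2}$ are tested in this way, and let $\hat r$ be the index of the first hypothesis not rejected, with $\hat r=d-1$ if all are rejected. If $r_0$ is the number of eigenvalues of $\Sigma$ that exceed $\lambda_p$, then $\pr_\Sigma(\hat r>r_0)\le\alpha$.
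\end{theorem}

The right-hand side of \eqref{eq:size} depends only on $n-r$ and $p-r$, and can be simulated to any precision. Thus $\hat r$ is a finite-sample lower confidence bound for the number of components.

For an example in closed form, take $n\ge p$ and $k=2$, and let $V=4U_1U_2$. By \eqref{eq:rho}, the reference distribution function of $V$ is $v^{(n-r-1)/2}$. The test that compares $-\kappa\log V$ with the upper $\alpha$-point of $\chi^2_2$ therefore has size
\[
\alpha^{(n-r-1)/\kappa}.
\]
The uncorrected likelihood ratio test uses $\kappa=n$. When $n=20$, $p=10$ and $\alpha=0.05$, its size is about $0.19$. The choice $\kappa=n-r-1$ gives size exactly $\alpha$.

\begin{remark}
For $n\ge p$, the information criteria of Wax and Kailath (1985) minimize a fixed multiple of
\[
A_s=(p-s)\log\Bigl(\frac1{p-s}\sum_{i>s}\ell_i\Bigr)-\sum_{i>s}\log\ell_i
\]
plus a penalty depending on $s$. For $s>r$, the difference $A_r-A_s$ is a function of $U$, and it is Schur-convex because its partial derivatives in the ordered $y_j$ are nonincreasing in $j$. Theorem \ref{thm:main} thus also gives the exact worst-case probability under $H_r$ that such a criterion prefers some $s>r$ to $r$.
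\end{remark}

\section{Comparing the Trailing Spectrum to Pure Noise}\label{s:comparison}

\subsection{Concavity of the Density Ratio}

By scale invariance, we may take $\lambda_p=1$. Let $\Theta=(I-\Sigma^{-1})/2$ and $L=\diag(a,y,0,\dots,0)$, both $p\times p$, and define
\begin{equation}\label{eq:Psi}
\Psi(a,y)=\int\exp\{\tr(LO^\T\Theta O)\}\,\deri O,
\end{equation}
where $\deri O$ is the Haar probability measure on the orthogonal group. As shown in Appendix \ref{s:proofMain}, the conditional density of $U$ given $(a,T)$ is the reference density multiplied by a constant times $W_a(Tu)$, where
\begin{equation}\label{eq:W}
W_a(y)=1\Bigl(\max_jy_j<a_r\Bigr)\ \Psi(a,y)\prod_{i=1}^r\prod_{j=1}^k(a_i-y_j).
\end{equation}
The factors in \eqref{eq:W} compete. The product is log-concave in $y$ and favors equal trailing eigenvalues, whereas $\Psi$ is log-convex and favors unequal ones. James (1969) found that, for large samples and well-separated components, $\Psi$ cancels half of each exponent in the product. The following theorem shows that it never outweighs the product.

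\begin{theorem}\label{thm:concave}
Suppose that $r\ge1$ and that $\Theta$ is positive semidefinite with rank at most $r$. For any $a_1\ge\dots\ge a_r>0$, the function $W_a$ is Schur-concave on $[0,\infty)^k$.
\end{theorem}

The proof reduces the effect of $\Psi$ to the covariance matrix of a Normal vector constrained to an ellipsoid, which is the distribution that arises under rerandomization. For complex data the reduction is exact, and the constraint can only reduce the covariance. For real data the density has an extra factor that is infinite on the boundary of the ellipsoid, and the covariance can increase. We show that it increases by a factor of at most $2^{1/2}$. This bound is used twice, and the product in \eqref{eq:W} absorbs the resulting factor of 2.

\subsection{Dispersion and Power Comparisons}

When $k=2$, Theorem \ref{thm:concave} says that the likelihood ratio is monotone, and Theorem \ref{thm:main} follows at once. When $k>2$, majorization is only a partial order, and we need the following correlation inequality.

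\begin{theorem}\label{thm:assoc}
For any $k\ge2$, $c>0$ and $\beta\ge1$, any two bounded Schur-convex functions on $\mathcal S$ have nonnegative covariance under $\pi_{c,\beta}$.
\end{theorem}

Related inequalities were used by Perlman and Olkin (1980) for eigenvalues under the coordinatewise order, and by Cohen and Sackrowitz (1987) for independent log-concave variables given their sum. Neither covers \eqref{eq:rho} under majorization. Our proof uses the semigroup method of Harris (1977) and Herbst and Pitt (1991), carried out on finite-dimensional spaces of polynomials.

Theorem \ref{thm:assoc} also gives a power comparison when $r=0$.

\begin{theorem}\label{thm:unbiased}
Let $r=0$. For every positive definite $\Sigma$ and every bounded Schur-convex $f$, we have $E_\Sigma\{f(U)\}\ge E\{f(U^\circ)\}$. Hence every test of sphericity that rejects for large values of a Schur-convex statistic is unbiased.
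\end{theorem}

For the likelihood ratio test, unbiasedness is due to Gleser (1966). Theorem \ref{thm:unbiased} extends it to the other statistics in \eqref{eq:stats}, and to $n<p$.

\section{Discussion and Conclusion}\label{s:conclusion}

Our results identify the least favorable distribution for the classical tests of the number of principal components. They are symmetric in rows and columns. By transposition, they also apply when $X$ is white Normal noise plus $F\Lambda^\T$, where the $n\times r$ score matrix $F$ is arbitrary and the rows of $\Lambda$ are independent draws from a centered Normal distribution.

We have not treated the model in which both scores and loadings are fixed, as in Johnson and Graybill (1972) and Choi et al.\ (2017). Theorem \ref{thm:assoc} applies there without change, but $\Psi$ is replaced by a different integral, for which we have not proved Theorem \ref{thm:concave}. We also leave open tests for the equality of an interior block of eigenvalues.

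Finally, Theorem \ref{thm:main} locates the largest type-I error but does not assert that the error is monotone in each component. When the components are weak, the tests may be quite conservative. The conditional form of \eqref{eq:main} may be a useful starting point for sharper critical values that depend on the leading eigenvalues.

\newpage
\begin{center}\LARGE Supplementary Material\end{center}
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

Appendix \ref{s:proofMain} derives Theorem \ref{thm:main}, on the least favorable distribution, from Theorems \ref{thm:concave} and \ref{thm:assoc}.

Appendix \ref{s:proofSize} proves Theorem \ref{thm:size}, on size and sequential selection.

Appendix \ref{s:proofConcave} proves Theorem \ref{thm:concave}, the Schur-concavity of the density ratio.

Appendix \ref{s:proofAssoc} proves Theorem \ref{thm:assoc}, the correlation inequality.

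Appendix \ref{s:proofUnbiased} proves Theorem \ref{thm:unbiased}, on unbiasedness.

Appendix \ref{s:complex} treats complex data.

\section{Proof of Theorem \ref{thm:main}}\label{s:proofMain}

We need one regularity lemma. Let $\mathcal W=\{u\in\mathcal S:u_1>\dots>u_k>0\}$. The partial sums $z_s=u_1+\dots+u_s$, for $s=1,\dots,k-1$, are coordinates on $\mathcal W$, and $\partial/\partial z_s=\partial_s-\partial_{s+1}$.

\begin{lemma}\label{lem:ae}
A bounded Schur-convex function is continuous at almost every point of $\mathcal S$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider $\mathcal W$, where the function is nondecreasing in each $z_s$. Let $e=(1,\dots,1)$. Near $z$, its values lie between those at $z-\epsilon e$ and $z+\epsilon e$. It is therefore continuous at $z$ unless its restriction to the line $z+\mathbb Re$ jumps there. Each such line contains countably many jumps, and Fubini's theorem completes the proof.
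\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $r=0$ is trivial, so let $r\ge1$. When $\Sigma=I$, the ordered nonzero eigenvalues of $X^\T X$ have density proportional to
\begin{equation}\label{eq:white}
\prod_{i=1}^d\ell_i^{c-1}e^{-\ell_i/2}\prod_{i<j}(\ell_i-\ell_j),\qquad c=(|n-p|+1)/2
\end{equation}
(Muirhead, 1982, Chapter 3, applied to $X^\T$ if $n<p$). Moreover, given these eigenvalues, $X^\T X$ is distributed as $OLO^\T$ with $O$ Haar. The likelihood ratio of $\Sigma$ to $I$ is a constant times $\exp\{\tr(\Theta X^\T X)\}$. Hence the density of the eigenvalues under $\Sigma$ is proportional to \eqref{eq:white} times $\Psi(a,y)$.

Substitute $y=Tu$ and hold $(a,T)$ fixed. The remaining factors that depend on $u$ are $\rho(u)$, with $\beta=1$, and $w(u)=W_a(Tu)$. Write $\pi(f)$ for expectation under $\pi_{c,1}$. Since $f$, $\rho$ and $w$ are symmetric,
\begin{equation}\label{eq:cond}
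E_\Sigma\{f(U)\mid a,T\}=\pi(fw)/\pi(w).
\end{equation}
Under $H_r$ with $\lambda_p=1$, the matrix $\Theta$ is positive semidefinite with rank at most $r$. By Theorem \ref{thm:concave}, the bounded function $-w$ is Schur-convex. Theorem \ref{thm:assoc} then gives $\pi(fw)\le\pi(f)\pi(w)$, which is \eqref{eq:main}.

For sharpness, let $X=(\lambda^{1/2}C,\ X_0)$, where $C$ and $X_0$ are independent standard Normal matrices with $r$ and $p-r$ columns. Let the columns of $N$ be an orthonormal basis of the orthogonal complement of the column space of $C$. Block inversion shows that, as $\lambda\to\infty$,
\[
(I+XX^\T)^{-1}=(I+\lambda CC^\T+X_0X_0^\T)^{-1}\longrightarrow N(I+N^\T X_0X_0^\T N)^{-1}N^\T .
\]
Thus the $n-r$ smallest eigenvalues of $XX^\T$ converge almost surely to those of $N^\T X_0X_0^\T N$. The matrix $N^\T X_0$ is $(n-r)\times(p-r)$ and standard Normal, so $U$ converges in distribution to $U^\circ$. By Lemma \ref{lem:ae}, $E_\Sigma\{f(U)\}\to E\{f(U^\circ)\}$.
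\end{proof}

\section{Proof of Theorem \ref{thm:size}}\label{s:proofSize}

The indicator of $\{G>t\}$ is bounded and Schur-convex, so \eqref{eq:size} follows from Theorem \ref{thm:main}. Each statistic in \eqref{eq:stats} is analytic and nonconstant on $\mathcal W$. Its level sets therefore have measure zero, and the size is exactly $\alpha$. If $r_0\ge d-1$, then $\hat r>r_0$ is impossible. Otherwise, $\hat r>r_0$ requires rejection of the true hypothesis $H_{r_0}$, which has probability at most $\alpha$.

\section{Proof of Theorem \ref{thm:concave}}\label{s:proofConcave}

We use four lemmas. The first two concern the constrained Normal distribution.

\begin{lemma}\label{lem:circle}
For $z\ge0$, let $\psi$ have density proportional to $e^{z\cos\psi}$ on $(-\pi,\pi)$. Then $g(z)=zE(1-\cos\psi)$ satisfies $g(z)\le2^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\mu(z)=E(\cos\psi)$. Then $\mu(0)=0$ and $\mu'=\mathrm{var}(\cos\psi)$, so $\mu\ge0$. Integration by parts gives $\mu=zE(\sin^2\psi)$, and hence $\mu'=1-\mu/z-\mu^2$ for $z>0$. Since $g=z(1-\mu)$,
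\begin{equation}\label{eq:riccati}
g'=1-(1+\mu)g=1-2g+g^2/z .
\end{equation}
The first expression gives $g'\le1-g$, so $g(z)\le1-e^{-z}$. Let $z_0=(1+2^{1/2})/2$. Because $e^{z_0}<e^{1.21}<3.4<2+2^{1/2}$, we have $g<2^{-1/2}$ on $[0,z_0]$.

Suppose that $g$ first reaches $2^{-1/2}$ at some $z>z_0$. Then $g'(z)\ge0$. However, \eqref{eq:riccati} gives
\[
g'(z)=1-2^{1/2}+\frac1{2z}<1-2^{1/2}+\frac1{1+2^{1/2}}=0,
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:ellipsoid}
Let $P$ and $R$ be positive definite, and let $t\in\mathbb R^r$ have density proportional to
\[
\exp(-t^\T Pt)\,(1-t^\T Rt)^{-1/2}\,1(t^\T Rt<1).
\]
Then $E(tt^\T)\preceq2^{-1/2}P^{-1}$.
\end{lemma}

\begin{proof}
The claim is invariant under invertible linear changes of $t$. We may therefore assume that $R=I$ and $P=\diag(p_1,\dots,p_r)$. By sign symmetry, $E(tt^\T)$ is diagonal.

Condition on all coordinates except the $i$th, denoted by $x$, and let $b^2$ be one minus the sum of their squares. The conditional density of $x$ is proportional to $e^{-p_ix^2}(b^2-x^2)^{-1/2}$ on $(-b,b)$. Put $x=b\sin(\psi/2)$ and $z=p_ib^2/2$. Then $\psi$ has the density in Lemma \ref{lem:circle}, and $p_ix^2=z(1-\cos\psi)$. Hence $p_iE(x^2)\le2^{-1/2}$.
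\end{proof}

Now let $\Theta_0$ be the $r\times r$ diagonal matrix of the $r$ largest eigenvalues of $\Theta$. Let $H$ be uniformly distributed over $p\times r$ matrices with orthonormal columns, and put $B=H\Theta_0H^\T$. Then $\Psi$ is the expectation of $\exp\{\tr(LB)\}$. Write $E_L$ for expectation after reweighting the law of $H$ by $\exp\{\tr(LB)\}/\Psi$. Denote the diagonal entries of $L$ by $a_1,\dots,a_r$ and $x_{r+1},\dots,x_p$. The latter consist of the coordinates of $y$ followed by zeros.

\begin{lemma}\label{lem:rotation}
For distinct $j,l>r$,
\[
\Bigl(\frac{\partial}{\partial x_j}-\frac{\partial}{\partial x_l}\Bigr)\log\Psi=2(x_j-x_l)E_L(B_{jl}^2).
\]
\end{lemma}

\begin{proof}
The left-hand side is $E_L(B_{jj}-B_{ll})$. Rotate rows $j$ and $l$ of $H$ through an angle $\tau$, which preserves the uniform law. With a suitable orientation, the derivatives at $\tau=0$ are
\[
\dot B_{jj}=2B_{jl},\qquad\dot B_{ll}=-2B_{jl},\qquad\dot B_{jl}=B_{ll}-B_{jj},
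\]
and the other diagonal entries do not change. The expectation of $B_{jl}\exp\{\tr(LB)\}$ does not depend on $\tau$. Differentiating it gives $E_L\{B_{ll}-B_{jj}+2(x_j-x_l)B_{jl}^2\}=0$.
\end{proof}

\begin{lemma}\label{lem:offdiag}
Suppose that $x_i<a_r$ for all $i>r$. For distinct $j,l>r$,
\[
2E_L(B_{jl}^2)\le\gamma_{jl},\qquad\text{where}\quad\gamma_{jl}=\sum_{i=1}^r\frac1{(a_i-x_j)(a_i-x_l)}.
\]
\end{lemma}

\begin{proof}
The left-hand side is continuous in $\Theta_0$, so we may assume that $\Theta_0$ is positive definite. Let $t_i^\T$ be row $i$ of $H\Theta_0^{1/2}$, so that $B_{jl}=t_j^\T t_l$. Let $M$ be the $r\times r$ matrix formed by the first $r$ rows. Orthonormality of the columns of $H$ gives
\[
M^\T M=K,\qquad\text{where}\quad K=\Theta_0-\sum_{i>r}t_it_i^\T .
\]

We first describe the law before reweighting. An $s\times r$ block $Z$ of a $p\times p$ Haar orthogonal matrix, with $s+r\le p$, has density proportional to $\det(I-Z^\T Z)^{(p-s-r-1)/2}$ on the set $Z^\T Z\prec I$ (Eaton, 1989, Chapter 7). Taking $s=p-r$ shows that $(t_{r+1},\dots,t_p)$ has density proportional to $\det(K)^{-1/2}1(K\succ0)$. The law of $H$ is invariant under orthogonal transformations of its first $r$ rows. Hence, in the polar decomposition $M=QK^{1/2}$, the factor $Q$ is Haar and independent of $(t_{r+1},\dots,t_p)$.

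Next, let $A=\diag(a_1,\dots,a_r)$ and $P_i=Q^\T AQ-x_iI$, which is positive definite. Then
\[
\tr(LB)=\tr(Q^\T AQK)+\sum_{i>r}x_it_i^\T t_i=\tr(Q^\T AQ\Theta_0)-\sum_{i>r}t_i^\T P_it_i .
\]
After reweighting, the conditional density of $(t_{r+1},\dots,t_p)$ given $Q$ is therefore proportional to
\begin{equation}\label{eq:rows}
\exp\Bigl(-\sum_{i>r}t_i^\T P_it_i\Bigr)\det(K)^{-1/2}\,1(K\succ0).
\end{equation}

Let $\mathcal F_j$ be generated by $Q$ and the $t_i$ with $i>r$ and $i\ne j$. The matrix $K_j=K+t_jt_j^\T$ is $\mathcal F_j$-measurable and positive definite. Moreover, $\det K=(1-t_j^\T K_j^{-1}t_j)\det K_j$, and $K\succ0$ exactly when $t_j^\T K_j^{-1}t_j<1$. Thus Lemma \ref{lem:ellipsoid} applies to the conditional law of $t_j$ and gives
\[
E_L(t_jt_j^\T\mid\mathcal F_j)\preceq2^{-1/2}P_j^{-1}.
\]
The same holds with $l$ in place of $j$. Conditioning first on $\mathcal F_j$ and then on $\mathcal F_l$, and noting that $P_j$ depends only on $Q$, we obtain
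\[
E_L\{(t_j^\T t_l)^2\}\le2^{-1/2}E_L(t_l^\T P_j^{-1}t_l)\le\tfrac12E_L\{\tr(P_j^{-1}P_l^{-1})\}=\tfrac12\gamma_{jl}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
On $[0,a_r)^k$, the function $W_a$ is positive, smooth and symmetric. For $r<j,l\le d$ with $j\ne l$,
\[
\Bigl(\frac{\partial}{\partial x_j}-\frac{\partial}{\partial x_l}\Bigr)\sum_{i=1}^r\sum_{s=r+1}^d\log(a_i-x_s)=-(x_j-x_l)\gamma_{jl}.
\]
Lemmas \ref{lem:rotation} and \ref{lem:offdiag} now give
\[
(x_j-x_l)\Bigl(\frac{\partial}{\partial x_j}-\frac{\partial}{\partial x_l}\Bigr)\log W_a=(x_j-x_l)^2\{2E_L(B_{jl}^2)-\gamma_{jl}\}\le0 .
\]
By \eqref{eq:ostrowski}, $W_a$ is Schur-concave on $[0,a_r)^k$. Any vector majorized by a point of this cube also lies in the cube, and $W_a$ vanishes outside it. Hence $W_a$ is Schur-concave on $[0,\infty)^k$.
\end{proof}

\section{Proof of Theorem \ref{thm:assoc}}\label{s:proofAssoc}

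In this appendix, $\pi(f)$ denotes expectation under $\pi_{c,\beta}$. Let $\mathcal P_D$ be the finite-dimensional space of functions on $\mathcal S$ given by symmetric polynomials of degree at most $D$. Its Schur-convex members form a closed cone $\mathcal C_D$. With $m=kc+\beta k(k-1)/2$, define
\[
b_i(u)=c+\beta\sum_{j\ne i}\frac{u_i}{u_i-u_j}-mu_i,
\]
and let $\cL=\cL_1+\cL_2$, where
\[
\cL_1f=\sum_iu_i\partial_i^2f-\sum_{i,j}u_iu_j\partial_i\partial_jf,\qquad \cL_2f=\sum_ib_i\partial_if .
\]
On $\mathcal S$, both operators involve only tangential derivatives. Both map $\mathcal P_D$ into itself, because $u_i\partial_if-u_j\partial_jf$ is divisible by $u_i-u_j$ when $f$ is a symmetric polynomial. Finally, let
\[
\Gamma(f,g)=\sum_iu_i\,\partial_if\,\partial_ig-\Bigl(\sum_iu_i\partial_if\Bigr)\Bigl(\sum_iu_i\partial_ig\Bigr).
\]
This is the covariance of the sequences $(\partial_if)$ and $(\partial_ig)$ under the probability weights $(u_i)$. We use three further lemmas.

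\begin{lemma}\label{lem:ibp}
For $f,g\in\mathcal P_D$, we have $\pi(g\cL f)=-\pi\{\Gamma(f,g)\}$.
\end{lemma}

\begin{proof}
Let $\bar f=\sum_lu_l\partial_lf$, and consider the vector field $v_i=u_i(\partial_if-\bar f)$. It is tangent to $\mathcal S$ and satisfies $v\cdot\nabla g=\Gamma(f,g)$. Direct differentiation gives its divergence within $\mathcal S$ and its action on $\log\rho$:
\begin{align*}
\operatorname{div}v&=\cL_1f+\sum_i\partial_if-k\bar f,\\
v\cdot\nabla\log\rho&=\sum_i\Bigl(c-1+\beta\sum_{j\ne i}\frac{u_i}{u_i-u_j}\Bigr)\partial_if-(m-k)\bar f .
\end{align*}
Thus $\operatorname{div}(\rho v)=\rho\,\cL f$. Apply the divergence theorem to $g\rho v$ on $\mathcal W\cap\{u_k>\epsilon\}$. The flux through each wall $u_i=u_{i+1}$ is zero, because $\rho$ vanishes there. The flux through $u_k=\epsilon$ is $O(\epsilon^c)$, because $v_k=O(\epsilon)$ and $\rho\le\prod_iu_i^{c-1}$. Letting $\epsilon\to0$ and using symmetry proves the lemma.
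\end{proof}

For a positive integer $\nu$, define the Bernstein operator by $\mathcal B_\nu f(u)=E\{f(Y/\nu)\}$, where $Y$ is multinomial with $\nu$ trials and probabilities $u$. The first part of the next lemma is due to Rinott (1973), and we include its short proof.

\begin{lemma}\label{lem:bernstein}
If $f$ is bounded and Schur-convex, then $\mathcal B_\nu f\in\mathcal C_\nu$. Furthermore, $e^{\tau\cL_1}$ maps $\mathcal C_D$ into itself for every $\tau\ge0$.
\end{lemma}

\begin{proof}
The function $\mathcal B_\nu f$ is a symmetric polynomial of degree at most $\nu$. Let $Y'$ be multinomial with $\nu-1$ trials, and let $e_1,e_2$ be the first two coordinate vectors. Then
\[
(\partial_1-\partial_2)\mathcal B_\nu f=\nu E\{h(Y')\},\qquad h(x)=f\{(x+e_1)/\nu\}-f\{(x+e_2)/\nu\}.
\]
The function $h$ changes sign when $x_1$ and $x_2$ are exchanged, and it is nonnegative when $x_1\ge x_2$. If $u_1\ge u_2$, an outcome with $x_1\ge x_2$ is at least as likely as its exchanged version. Hence $E\{h(Y')\}\ge0$, which verifies \eqref{eq:ostrowski}.

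The multinomial moment formulas show that $\mathcal B_\nu$ maps $\mathcal P_D$ into itself, and that $\mathcal B_\nu=I+\cL_1/(2\nu)+O(\nu^{-2})$ on this space. Therefore $\mathcal B_\nu^{\lfloor2\nu\tau\rfloor}\to e^{\tau\cL_1}$ as $\nu\to\infty$. The second claim follows because $\mathcal C_D$ is closed.
\end{proof}

\begin{lemma}\label{lem:flow}
For every $\tau\ge0$, the operator $e^{\tau\cL_2}$ maps $\mathcal C_D$ into itself.
\end{lemma}

\begin{proof}
Let $\varphi_\tau$ be the flow of $\dot u=b(u)$ on $\mathcal W$. Define
\[
\Phi(u)=c\sum_i\log u_i+\beta\sum_{i<j}\log(u_i-u_j).
\]
Then $b_i=u_i(\partial_i\Phi-\sum_lu_l\partial_l\Phi)$, so $\deri\Phi/\deri\tau=\Gamma(\Phi,\Phi)\ge0$ along the flow. The superlevel sets of $\Phi$ are compact subsets of $\mathcal W$. Thus the flow exists for all $\tau\ge0$ and remains in $\mathcal W$. For $f\in\mathcal P_D$, the quantity $(e^{(\tau-\sigma)\cL_2}f)\{\varphi_\sigma(u)\}$ has zero derivative in $\sigma$. Hence $e^{\tau\cL_2}f=f\circ\varphi_\tau$ on $\mathcal W$.

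In the partial-sum coordinates, the flow is
\[
\dot z_s=sc+\frac{\beta s(s-1)}2+\beta\sum_{i\le s<j}\frac{u_i}{u_i-u_j}-mz_s .
\]
Using $\partial/\partial z_l=\partial_l-\partial_{l+1}$, we find
\[
\frac{\partial\dot z_s}{\partial z_l}=
\begin{cases}
\beta\sum_{j>s}u_j\{(u_{l+1}-u_j)^{-2}-(u_l-u_j)^{-2}\},&l<s,\\[4pt]
\beta\sum_{i\le s}u_i\{(u_i-u_l)^{-2}-(u_i-u_{l+1})^{-2}\},&l>s.
\end{cases}
\]
Both expressions are nonnegative on $\mathcal W$. The Jacobian matrix of $\varphi_\tau$ in these coordinates thus solves a linear differential equation whose coefficient matrix has nonnegative off-diagonal entries. It starts from the identity, so all its entries remain nonnegative.

If $f\in\mathcal C_D$, the chain rule now shows that $e^{\tau\cL_2}f$ has nonnegative derivative in each $z_s$ on $\mathcal W$. This function is a symmetric polynomial, so \eqref{eq:ostrowski} extends to all of $\mathcal S$ by symmetry and continuity.
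\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:assoc}]
First let $f,g\in\mathcal C_D$. On the finite-dimensional space $\mathcal P_D$, the Lie product formula gives
\[
e^{\tau\cL}=\lim_{\nu\to\infty}\bigl(e^{\tau\cL_1/\nu}e^{\tau\cL_2/\nu}\bigr)^\nu .
\]
By Lemmas \ref{lem:bernstein} and \ref{lem:flow}, $f_\tau=e^{\tau\cL}f$ belongs to $\mathcal C_D$.

By Lemma \ref{lem:ibp}, $\cL$ is symmetric and negative semidefinite on $\mathcal P_D\subset L^2(\pi)$. Its kernel consists of the constants, because $\Gamma(h,h)\equiv0$ forces every tangential derivative of $h$ to vanish. Hence $f_\tau\to\pi(f)$ as $\tau\to\infty$, and
\[
\pi(fg)-\pi(f)\pi(g)=\int_0^\infty\pi\{\Gamma(f_\tau,g)\}\,\deri\tau .
\]
The integrand is nonnegative, since
\[
\Gamma(f_\tau,g)=\sum_{i<j}u_iu_j(\partial_if_\tau-\partial_jf_\tau)(\partial_ig-\partial_jg),
\]
and \eqref{eq:ostrowski} shows that the two differences in each term never have opposite signs. This proves the theorem for polynomials.

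For general bounded Schur-convex $f$ and $g$, apply this result to $\mathcal B_\nu f$ and $\mathcal B_\nu g$. These functions are uniformly bounded. By the law of large numbers, they converge to $f$ and $g$ at every point of continuity, and hence almost everywhere by Lemma \ref{lem:ae}. Dominated convergence completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:unbiased}}\label{s:proofUnbiased}

When $r=0$, the derivation of \eqref{eq:cond} is valid for every positive definite $\Sigma$, with $w(u)=\Psi(Tu)$. By \eqref{eq:Psi}, $w$ is an average of exponentials of linear functions of $u$, so it is convex. It is also symmetric and bounded, and is therefore a bounded Schur-convex function. Theorem \ref{thm:assoc} gives $\pi(fw)/\pi(w)\ge\pi(f)$, and averaging over $T$ proves the claim.

\section{Complex Normal Data}\label{s:complex}

For complex data, replace transposes by conjugate transposes and the orthogonal group by the unitary group, and put $\Theta=I-\Sigma^{-1}$. The reference law is $\pi_{c,2}$ with $c=|n-p|+1$, and the product in \eqref{eq:W} is squared (Forrester, 2010, Chapter 3). Theorem \ref{thm:assoc} already covers $\beta=2$, so only Theorem \ref{thm:concave} needs to be checked.

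Lemma \ref{lem:rotation} holds with $B_{jl}$ replaced by its real part, by the same rotation. A $(p-r)\times r$ block $Z$ of a $p\times p$ Haar unitary matrix is uniformly distributed on $Z^*Z\prec I$ (Forrester, 2010, Section 3.8). The determinant factor in \eqref{eq:rows} is therefore absent. Given $\mathcal F_j$, the vector $t_j$ is complex Normal with covariance $P_j^{-1}$, conditioned to lie in a centered ellipsoid.

Diagonalize as in Lemma \ref{lem:ellipsoid}. Given the other coordinates, each coordinate is a planar Normal variable conditioned on a centered disc. Its real and imaginary parts are multiples of the constrained variable in Branson et al.\ (2022, Theorem 3), and are less dispersed than their unconstrained versions. In particular, $E_L(t_jt_j^*\mid\mathcal F_j)\preceq P_j^{-1}$. The two conditioning steps in Lemma \ref{lem:offdiag} then give $E_L(|B_{jl}|^2)\le\gamma_{jl}$. The squared product contributes $-2(x_j-x_l)\gamma_{jl}$ to the derivative of $\log W_a$, so $W_a$ is again Schur-concave. The rest of the proof of Theorem \ref{thm:main} is unchanged.

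\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, T. W. (1963). Asymptotic theory for principal component analysis. \emph{Ann. Math. Statist.} 34, 122--148.

Bartlett, M. S. (1950). Tests of significance in factor analysis. \emph{Brit. J. Psychol. Statist. Sect.} 3, 77--85.

Bernard, G. and Verdebout, T. (2024). Power enhancement for dimension detection of Gaussian signals. \emph{Statist. Sinica} 34.

Branson, Z., Li, X. and Ding, P. (2022). Power and sample size calculations for rerandomization. arXiv:2201.02486.

Choi, Y., Taylor, J. and Tibshirani, R. (2017). Selecting the number of principal components: estimation of the true rank of a noisy matrix. \emph{Ann. Statist.} 45, 2590--2617.

Cohen, A. and Sackrowitz, H. B. (1987). Unbiasedness of tests for homogeneity. \emph{Ann. Statist.} 15, 805--816.

Eaton, M. L. (1989). \emph{Group Invariance Applications in Statistics}. Institute of Mathematical Statistics.

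Forkman, J. and Piepho, H.-P. (2014). Parametric bootstrap methods for testing multiplicative terms in GGE and AMMI models. \emph{Biometrics} 70, 639--647.

Forrester, P. J. (2010). \emph{Log-Gases and Random Matrices}. Princeton University Press.

Gleser, L. J. (1966). A note on the sphericity test. \emph{Ann. Math. Statist.} 37, 464--467.

Harris, T. E. (1977). A correlation inequality for Markov processes in partially ordered state spaces. \emph{Ann. Probab.} 5, 451--454.

Herbst, I. and Pitt, L. (1991). Diffusion equation techniques in stochastic monotonicity and positive correlations. \emph{Probab. Theory Related Fields} 87, 275--312.

James, A. T. (1969). Tests of equality of latent roots of the covariance matrix. In \emph{Multivariate Analysis II}, Ed. P. R. Krishnaiah, 205--218. Academic Press.

John, S. (1971). Some optimal multivariate tests. \emph{Biometrika} 58, 123--127.

Johnson, D. E. and Graybill, F. A. (1972). An analysis of a two-way model with interaction and no replication. \emph{J. Amer. Statist. Assoc.} 67, 862--868.

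Johnstone, I. M. (2001). On the distribution of the largest eigenvalue in principal components analysis. \emph{Ann. Statist.} 29, 295--327.

Kritchman, S. and Nadler, B. (2008). Determining the number of components in a factor model from limited noisy data. \emph{Chemometr. Intell. Lab. Syst.} 94, 19--32.

Lawley, D. N. (1956). Tests of significance for the latent roots of covariance and correlation matrices. \emph{Biometrika} 43, 128--136.

Marshall, A. W., Olkin, I. and Arnold, B. C. (2011). \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. Springer.

Muirhead, R. J. (1982). \emph{Aspects of Multivariate Statistical Theory}. Wiley.

Nordhausen, K., Oja, H. and Tyler, D. E. (2022). Asymptotic and bootstrap tests for subspace dimension. \emph{J. Multivariate Anal.} 188, 104830.

Perlman, M. D. and Olkin, I. (1980). Unbiasedness of invariant tests for MANOVA and other multivariate problems. \emph{Ann. Statist.} 8, 1326--1341.

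Rinott, Y. (1973). Multivariate majorization and rearrangement inequalities with some applications to probability and statistics. \emph{Israel J. Math.} 15, 60--77.

Schott, J. R. (2006). A high-dimensional test for the equality of the smallest eigenvalues of a covariance matrix. \emph{J. Multivariate Anal.} 97, 827--843.

Takemura, A. and Sheena, Y. (2005). Distribution of eigenvalues and eigenvectors of Wishart matrix when the population eigenvalues are infinitely dispersed and its application to minimax estimation problem. \emph{J. Multivariate Anal.} 94, 271--299.

Wax, M. and Kailath, T. (1985). Detection of signals by information theoretic criteria. \emph{IEEE Trans. Acoust. Speech Signal Process.} 33, 387--392.

\endgroup
\end{document}
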